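# Efficient Quantum Simulation of Unitary Rational Conformal Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vacuum sector of a unitary rational chiral conformal field theory can be simulated efficiently on a quantum computer. The states of energy at most $n$ embed, with inverse polynomial error, into a chain of polynomially many qudits of polynomial dimension. The modes of the generating fields become sums of nearest-neighbour terms, and the vacuum becomes a matrix product state. The construction rests on modular invariance and needs neither free fields nor a known lattice model. For each nontrivial theory with computable structure constants, estimating amplitudes of energy-truncated evolution is **BQP**-complete. We also settle the unitary evolution conjecture of Shokrian Zini and Wang: their problem, which involves only Virasoro unitaries, can be solved in classical polynomial time.

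## 1. Introduction

A quantum computer is expected to simulate any physically reasonable quantum field theory in polynomial time. For (2+1)-dimensional topological theories this is a theorem of Freedman, Kitaev and Wang [2]. Shokrian Zini and Wang [1] asked for the analogue for rational conformal field theories (CFTs). They proposed to reach it through anyonic chains, and worked out the scaling limit of the Ising chain with this goal in mind.

The difficulty is that a CFT comes with no qubits. Its states of energy at most $E$ span a space of dimension $e^{O(\sqrt E)}$, so they fit into a small register. For a general theory, however, the fields on this space are known only as matrices of that size. A simulation needs a tensor product structure in which the fields are local. We extract such a structure from the theory itself.

We cut the circle along parallel chords. One cut is a map $V\to V\otimes V$, which inserts a state into a thin annulus of length $\ell$. Modular invariance shows that this map is an isometry up to an error $e^{-c\ell}$. After many cuts, each piece has energy $O(\ell^2)$ and therefore lives in dimension $e^{O(\ell)}$. A logarithmic choice of $\ell$ makes both the accuracy and the dimension polynomial. A field that straddles a cut is applied by undoing that one cut.

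## 2. Preliminaries and outline of main results

### 2.1. Vertex operator algebras

Throughout, $V=\bigoplus_h V_h\neq\mathbb C$ is a simple unitary vertex operator algebra [5] that is rational, $C_2$-cofinite and of CFT type. Its vacuum, conformal vector, central charge and completion are $\Omega,\omega,\mathbf c,\mathcal H$. The projection onto $V_{\le E}$ is $P_E$. For $a$ of weight $\Delta$, write
$$Y(a,z)=\sum_r a_rz^{-r-\Delta},\qquad a(f)=\sum_r\hat f_ra_r,\qquad L(f)=\omega(f).$$
We make two standard assumptions.

- **(H1)** Each field satisfies polynomial energy bounds on $V$.
- **(H2)** The irreducible modules $M_0=V,M_1,\dots$ are unitary. Hence their lowest weights satisfy $h_j>0$ for $j\ne0$.

The recent preprint [6] shows that (H2) always holds and that $V$ generates a conformal net, and [7, Theorem 5.10] derives (H1) from locality of that net. Granting these results, both assumptions are automatic.

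Fix a finite generating set $\mathcal G$ consisting of $\omega$ and hermitian primary vectors. We call $V$ *effective* if it has a graded orthonormal basis with the following property. The coordinates of the generators, and all numbers $\langle e,Y(e',1)e''\rangle$ for basis vectors of weight at most $K$, can be computed to $b$ bits in time $2^{O(\sqrt K)}\mathrm{poly}(b)$. This is the cost of brute-force linear algebra, for instance in Virasoro and affine theories.

*Notation.* The constants $c,C>0$ depend only on $V$ and may change from line to line. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

Induction on the level, using $[L_r,L_{-r}]$, gives
$$\|L_rP_h\|^2\le 2h^2+\mathbf c\,hr^2\qquad(r\ge0).\tag{1}$$

### 2.2. Amplitudes

Consider a planar Riemann surface with *inputs* and *outputs*. An input is an interior point with a local coordinate. An output is a boundary circle $|w|=1$, where $w$ is a conformal coordinate with $|w|<1$ on the surface. A *collar of width $\eta$* is an embedded annulus $e^{-\eta}<|w|\le1$.

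Cap each output by the disk $|w|>1$, with coordinate $1/w$. The correlation function of $V$ on the resulting sphere defines the *amplitude* $\Phi$, a map from the inputs to the algebraic completion of the outputs. Its vacuum coefficient is $1$, so
$$\|\Phi\Omega\|\ge1.\tag{2}$$
The invariant bilinear form turns inputs into outputs without changing $\|\Phi\|_2$.

**Fact 1** (coordinates [8, 9]). Germs $\phi$ fixing $0$ act on each $V_{\le E}$ by a representation $R(\phi)$ generated by the $L_r$, $r\ge0$. We have $R(\rho w)=\rho^{L_0}$ and $R(w/(1-w))=e^{L_1}$. If two input coordinates satisfy $z=\phi(w)$, then $\Phi^w=\Phi^zR(\phi)$. Removing a collar of width $\eta$ multiplies that output by $e^{\eta L_0}$. An extra input $a$, placed in a collar or in an embedded input disk, acts on the corresponding leg as $Y(a,w)$.

**Fact 2** (sewing [8, 9]). Suppose an output of one surface and an input of another can be sewn along a circle $|w|=\rho$. This means that the circle bounds an embedded coordinate disk, free of other marked points, on each capped sphere. Then the composite of the amplitudes converges absolutely against finite-energy vectors. It equals a nonzero scalar times the amplitude of the sewn surface. By unitarity, the adjoint of an amplitude is the amplitude of the mirror image.

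**Fact 3** (modular invariance [10, 11]). Take a torus with two inputs. Each cycle of a homology basis presents it as $\mathbb C^\times/q^{\mathbb Z}$ and gives trace functions $\operatorname{Tr}_{M_j}(YYq^{L_0-\mathbf c/24})$. Their $q$-expansions, with coefficients rational in the two positions, converge. The two families are related by a constant invertible matrix $S$ with $S_{0j}=(S^{-1})_{0j}>0$.

In particular $\operatorname{Tr}_{M_j}e^{-\beta L_0}\le e^{C/\beta}$ for $\beta\le1$. So $\dim V_{\le K}\le e^{C\sqrt K}$. By log-convexity, the mean $\bar E(\beta)$ of $L_0$ in the Gibbs state on $V$ satisfies $\bar E(\beta)\le C/\beta^2$. This holds for all $\beta>0$, since $\bar E$ decays exponentially at infinity.

### 2.3. Outline of main results

Our main result realizes the theory on a chain.

**Theorem 2.1.** *For every $p$ and all large $n$, put $N=n^4$. There are a dimension $D\le n^{C(p)}$, a linear map $W:V\to(\mathbb C^D)^{\otimes N}$, and operators $\hat a_r=\hat a_{-r}^*$ for $a\in\mathcal G$, $|r|\le n$, such that:*

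1. *$\|P_nW^*WP_n-P_n\|\le n^{-p}$.*
2. *$\|(\hat a_rW-Wa_r)P_n\|\le n^{-p}$.*
3. *Each $\hat a_r$ is a sum of nearest-neighbour terms of norm at most $n^C$, with $C$ independent of $p$.*
4. *$W\Omega$ is within $n^{-p}$ of a matrix product state of bond dimension $D$, prepared by a polynomial-size circuit.*

*If $V$ is effective, the local terms and the circuit can be computed in time polynomial in $n$.*

**Definition** (CFT DYNAMICS). Fix $V$ and a degree $d$. The input consists of $E$, $1/\epsilon$, and hermitian polynomials $H_1,\dots,H_s$ of degree at most $d$ in the modes of the generators. The numbers $E$ and $1/\epsilon$, the mode indices, and a bound on the coefficients are written in unary. The task is to approximate, within $\epsilon$,
$$\langle\Omega,e^{iP_EH_sP_E}\cdots e^{iP_EH_1P_E}\Omega\rangle .$$

By the Borcherds identity, this includes evolution by the smeared field $b(f)$ of any fixed $b\in V$.

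**Theorem 2.2.** *If $V$ is effective, CFT DYNAMICS is in **BQP** for every $d$, and is **BQP**-complete for $d\ge4$. For arbitrary $V$ it has polynomial-size quantum circuits.*

Conjecture 5.6 of [1] concerns evolution by the stress tensor alone, with no cutoff. It predicts that this problem is in **BQP** and is generically **BQP**-complete. The energy there can grow exponentially, so a separate argument is needed.

**Theorem 2.3.** *Let $f_1,\dots,f_s$ be real trigonometric polynomials, with degrees and coefficient bounds in unary. Then $|\langle\Omega,e^{iL(f_1)}\cdots e^{iL(f_s)}\Omega\rangle|$ can be computed within $2^{-b}$ by a classical algorithm, in time polynomial in $b$ and the input length.*

So the first prediction is true, and the second is false unless $\mathbf P=\mathbf{BQP}$.

Section 3 studies one cut; its main estimate is proved in the appendix. Section 4 builds the chain, and Section 5 gives the algorithms.

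### 2.4. Previous works

The closest result is the algorithm of Osborne and Stottmeister [3] for free fermions and the Wess–Zumino–Witten currents built from them. Embedding into free fermions was also suggested in [1]. König and Scholz [4] approximate correlation functions by matrix products, but do not simulate dynamics. Truncation at fixed energy goes back to [12]. We know of no earlier polynomial-time simulation for general rational theories.

Factorizing a CFT by opening small holes is an idea from the physics literature [13], developed into lattice models in [14, 15]. Sopenko [16] constructs two-dimensional lattice states from vertex operator algebras. The split property [17] gives exact factorizations, without complexity bounds. What we add is polynomial control of the error, the local dimension and the operators together. Folding the circle onto a half-circle is taken from [1], and the hyperbolic pairs of pants are those of [18]. The dependence on $\mathbf c$ and the determinant formula used for Theorem 2.3 are known [19, 20]. The new step there is a change of coordinate that removes exponential distortion.

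## 3. Splitting a circle

**Lemma 3.1.**

*(a) Changing the coordinate of an output multiplies a square-summable amplitude by a scalar times an isometry of that leg.*

*(b) If the two outputs of an annulus have disjoint collars of width $\eta\le1$, its amplitude has norm at most $e^{C/\eta}$. In particular, $\|R(\psi)e^{-\eta L_0}\|_2\le e^{C/\eta}$ for every univalent $\psi:\mathbb D\to\mathbb D$ fixing $0$.*

*(c) If moreover $\psi'(0)=e^{-t}$ and $tE^3\le1$, then $\|(R(\psi)-1)P_E\|\le CtE^3$.*

*Proof.* (a) Let $y,w$ be the two coordinates. Let $U$ be the amplitude of the disk $|y|\le1$ with input coordinate $y$ and output coordinate $w$. The double of this disk is the sphere with coordinates $y$ and $1/y$. By Fact 2, $U^*U$ is a scalar, and sewing $U$ to the output changes $y$ into $w$.

(b) For $0\le s\le1$, the vector $\Phi_s=(e^{-sL_0}\otimes e^{-sL_0})\Phi$ is the amplitude of an annulus with collars of width $\eta+s$. Write this annulus as $e^{-m}\le|y|\le1$. With the flat coordinate $y$ on the outputs, its amplitude is $e^{-mL_0}$. By (a), the expectation of $Y(\omega,w)$ in the state $\Phi_s$ is therefore
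$$\bar E(2m)\,(y'/y)^2+\tfrac{\mathbf c}{12}\{y,w\},$$
where $\{y,w\}$ is the Schwarzian derivative.

By reflection, $y(w)$ is univalent on $|\log|w||<\eta+s$, and $|\log|y||<m$ there. The estimates of Cauchy and Nehari bound the expression by $C/(\eta+s)^2$ near $|w|=1$. The same holds at the other output. So the mean energy of $\Phi_s$, which equals $-\partial_s\log\|\Phi_s\|$, is at most $C/(\eta+s)^2$. Hence $\|\Phi\|\le e^{C/\eta}\|\Phi_1\|$.

The mean energy of $\Phi_1$ is bounded, so half of its squared norm lies at bounded levels. The coefficients at those levels are bounded, by Koebe's estimates for the two disjoint caps. Thus $\|\Phi_1\|\le C$. For the last claim, the Schwarz lemma gives collars of width $\eta/2$.

(c) By density we may assume that $\psi$ is a slit map. Loewner's equation expresses $R(\psi)$ as the time-$t$ flow of $-L_0-2\sum_{r\ge1}\zeta^rL_r$, where $\zeta$ depends on time and $|\zeta|=1$. By (1), this generator has norm at most $CE^3$ on $V_{\le E}$. ∎

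A *marked annulus* $A$ is an annulus with two outputs and one input. Write $A=\mathbb D/\langle\gamma\rangle$, with the input at $z=0$, and let $\ell(A)$ be the translation length of $\gamma$. Let $z=\phi_A(w)$, where $w$ is the input coordinate. Put
$$X_A=\frac{\Phi_A}{\|\Phi_A\Omega\|}=\iota_AR(\phi_A).$$
Thus $\iota_A$ is the normalized amplitude with input coordinate $z$.

The family of curves joining the two outputs has modulus $\ell(A)/\pi$. Suppose that, in some chart, it contains an arc of $|z-p|=\rho$ of length at most $\pi\rho$ for each $\rho_1<\rho<\rho_2$. Then $\ell(A)\ge\log(\rho_2/\rho_1)$. We call these arcs a *neck* at $p$.

**Theorem 3.2.** *There is $\kappa>0$ such that, whenever $\ell(A)$ is sufficiently large:*

*(i) $\big|\|\iota_Au\|^2-1\big|\le e^{-\kappa\ell(A)}$ for unit vectors $u$ of energy at most $e^{3\kappa\ell(A)}$.*

*(ii) $\|\iota_Ae^{-\eta L_0}\|\le2$ for $\eta\ge e^{-\kappa\ell(A)}$.*

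The proof is in the appendix.

*Notation.* From now on $\ell=C_*\log n$, and no other constant depends on $C_*$. A quantity is *moderate* if it is at most $n^C$, and *negligible* if it is at most $n^Ce^{-c\ell}$. We write $x\approx y$ if $\|x-y\|$ is negligible. Only finitely many exponents occur. We choose $C_*$ after all of them, and then take $n$ large.

Let $H$ be the total energy on a tensor power of $\mathcal H$. A vector $\xi$ is *tame* if $\|e^{\eta H}\xi\|\le C$ with $1/\eta$ moderate. A tame vector is negligibly close to its truncation at some moderate energy.

We say that $A$ has *defect* $\epsilon$ if the input coordinate embeds $\mathbb D$ minus two disks of radius $\epsilon$ centred on $\partial\mathbb D$, and sends the remaining arcs of $\partial\mathbb D$ to $\partial A$.

**Corollary 3.3.** *Let $\ell(A)\ge\ell/3$ and $X=X_A$. Let $E$ and $1/\eta\ge1$ be moderate.*

*(a) If the input coordinate embeds $|w|<\rho$, then $\|X(\rho e^{-\eta})^{L_0}\|_2\le e^{C/\eta}$.*

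*(b) Suppose also that the outputs have disjoint collars of width $2\eta$ missing this disk. Then $Xu$ is tame whenever $\|Xu\|\le C$ and $\log\|(\rho e^{-\eta})^{-L_0}u\|$ is moderate.*

*(c) If $A$ has defect $\epsilon\le cE^{-3}$, then $\|Xu\|\approx1+O(\epsilon E^3)$ for unit $u\in V_{\le E}$.*

*(d) If the defect is negligible, then $\|Xe^{-\eta L_0}\|\le2$. Applying $X$ to one leg of a tame vector changes its norm negligibly, and $X$ may be replaced by $XP_{E'}$ for all large enough moderate $E'$.*

*Proof.* (a) By the Schwarz lemma, $\psi(w)=e^{\eta/2}\phi_A(\rho e^{-\eta/2}w)$ maps $\mathbb D$ univalently into itself. Now
$$X(\rho e^{-\eta})^{L_0}=\iota_Ae^{-\eta L_0/2}\cdot R(\psi)e^{-\eta L_0/2}.$$
Apply Theorem 3.2(ii) and Lemma 3.1(b).

(b) Remove collars of width $\eta$; this can only increase $\ell(A)$. Apply (a) and Lemma 3.1(b) to the thinner annulus, and (2) to $A$. We get $\|e^{\eta H}Xu\|\le e^B$ with $B\ge1$ moderate. Hölder's inequality then gives $\|e^{\eta H/B}Xu\|\le C$.

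(c) The map $\phi_A$ is univalent on the embedded domain, which contains $(1-\epsilon)\mathbb D$. The function $g=\log|\phi_A(w)/w|$ is bounded and harmonic there, and it vanishes on the arcs of $\partial\mathbb D$. The rest of the boundary has harmonic measure $O(\epsilon)$ at $0$. On that part, Koebe's theorem gives $g\ge g(0)-\log8$. Hence $g(0)\ge-C\epsilon$. Apply Lemma 3.1(c) to a rotation of $\phi_A((1-\epsilon)w)$, and then Theorem 3.2(i).

(d) Part (a) gives $\|Xe^{-\eta L_0/2}\|\le e^{C/\eta}$. So $Xe^{-\eta L_0}(1-P_{E'})$ is negligible for a moderate $E'$. On $V_{\le E'}$ use (c). ∎

## 4. Qudit chains for rational CFTs

### 4.1. The surfaces

Put $N=n^4$, $\delta=\pi/N$, and $p_k=e^{ik\delta}$ for $0<k<N$. Let $\gamma_k$ be the hyperbolic translation of length $\ell$ along the geodesic from $p_k$ to $\bar p_k$. The Dirichlet domain of $\gamma_k$ at $0$ is the complement of two half-planes $B_k$ and $\bar B_k$. They lie around $p_k$ and $\bar p_k$ and have diameter $O(e^{-\ell/2})$. *Making cut $k$* means removing them and identifying their boundaries by $\gamma_k$.

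Any nonempty set of cuts turns $\mathbb D$ into its quotient by a Schottky group. This is a planar hyperbolic surface, with input coordinate $z$ at $0$. Count $0$ and $N$ as end labels at which nothing is cut. For consecutive labels $i<j$, the arcs $i\delta<|\arg z|<j\delta$ close up to one boundary circle $\Gamma_{ij}$.

The circle $\Gamma_{ij}$ is the end of a funnel $\{0\le\operatorname{Im}t\le\pi/2\}/\ell_{ij}\mathbb Z$, where $t$ is the logarithm of a Möbius function of $z$. Different funnels have disjoint interiors. We use the output coordinate
$$w=e^{2\pi it/\ell_{ij}},$$
which depends only on $i$ and $j$ once an origin is fixed. On the uncut circle $\Gamma_{0N}$ we take $w=z$.

We have $\ell_{0j}=\ell_{iN}=\ell$. Otherwise, if the two axes are at distance $d_{ij}$, then
$$\cosh(\ell_{ij}/2)=\sinh^2(\ell/2)(\cosh d_{ij}-1)-1 .$$
Since $\delta\le d_{ij}\le C\log N$, we always have $\ell\le\ell_{ij}\le3\ell$.

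For $i<k<j$, take the disk $|w|<1$ of $\Gamma_{ij}$ and make cut $k$ in it. The result is a marked annulus with outputs $\Gamma_{ik}$ and $\Gamma_{kj}$. Let $X_{ikj}$ be its normalized amplitude. All of Corollary 3.3 applies, for the following reasons.

- The neck $Ce^{-\ell/2}<|z-p_k|<c\delta$ gives length at least $\ell/3$.
- The defect is negligible, because $|dw/dz|\le CN$ near $p_k$ and $\bar p_k$.
- If $(i,j)\ne(0,N)$, the output funnels miss the input disk $|w|<e^{-\pi^2/\ell_{ij}}$.
- If $(i,j)=(0,N)$, collars of width $c\eta/\ell$ miss the disk $|z|<e^{-\eta}$.

**Lemma 4.1.** *For $i<k<k'<j$,*
$$(1\otimes X_{kk'j})X_{ikj}=\lambda\,(X_{ikk'}\otimes1)X_{ik'j},\qquad|\lambda|\approx1 .$$
*On inputs of moderate energy, both composites are isometries up to negligible error, and each $X$ may be truncated at a moderate energy.*

*Proof.* By Fact 2, both sides are multiples of the amplitude of the disk of $\Gamma_{ij}$ with the two cuts made. On each side the first map produces tame vectors, by Corollary 3.3(b). Parts (c) and (d) give the rest. ∎

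Define
$$\Psi_{ij}=(1\otimes X_{ijN})X_{0iN},\qquad\Psi_{0j}=X_{0jN},\qquad\Psi_{iN}=X_{0iN}.$$
We call $\Gamma_{ij}$ the *middle leg* of $\Psi_{ij}$. By (2), $\Psi_{ij}$ is a multiple, of modulus at most $2$, of the amplitude of $\mathbb D$ with these cuts. Corollary 3.3(b) and (d) give
$$\|\Psi_{ij}e^{-\eta L_0}\|\le C\qquad(1/\eta\text{ moderate}).\tag{3}$$

### 4.2. The encoding

Put $E_1=N^2$. Choose a moderate $E_2\ge E_1$ such that, for unit $u\in V_{\le E_1}$, every $X_{0kN}u$ is negligibly close to its truncation at energy $E_2$. Choose a moderate $E_3\ge E_2$ such that Lemma 4.1 holds on $V_{\le E_2}$, up to negligible error, with each $X$ replaced by $\tilde X=XP_{E_3}$. The maps $\tilde X$ have norm $\approx1$.

We split off one site at a time:
$$W_1=\tilde X_{01N},\qquad W_k=(1\otimes\tilde X_{k-1,k,N})W_{k-1},\qquad\tilde W=W_{N-1}:\mathcal H\to\mathcal H^{\otimes N}.$$

**Lemma 4.2.** *For unit $u\in V_{\le E_1}$ we have $\|\tilde Wu\|\approx1$, and*
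$$W_ku\approx(J\otimes1)X_{0kN}u,\tag{4}$$
$$\tilde Wu\approx(J\otimes1\otimes J')\Psi_{k-1,k}u,\tag{5}$$
$$\tilde Wu\approx(J\otimes\tilde X_{k-1,k,k+1}\otimes J')\Psi_{k-1,k+1}u.\tag{6}$$
*In each formula, $J$ and $J'$ map the outer legs to the remaining sites. They have norm at most $2$ and do not depend on $u$. An absent outer leg is omitted.*

*Proof.* Formula (4) holds for $k=1$ with $J_1=1$. Lemma 4.1 for $0<k-1<k<N$ gives the inductive step, with $J_k=\lambda(J_{k-1}\otimes1)\tilde X_{0,k-1,k}$. The errors add over at most $N$ steps.

By (4), the last leg always has energy at most $E_2$, up to negligible error. So each step preserves the norm up to negligible error.

For (5), use (4) at step $k-1$, perform step $k$, and let $J'$ be the product of the later steps. For (6), perform step $k+1$ as well, and apply Lemma 4.1 for $k-1<k<k+1<N$. That lemma is an operator norm estimate on $V_{\le E_2}$, so it holds in the presence of other legs. For $k=N-1$, formula (6) follows directly from (4). ∎

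### 4.3. The energy of a site

The next estimate is the reason why the local dimension is polynomial.

**Lemma 4.3.** *If $j-i\le2$ and $v\in V_{\le n}$ is a unit vector, then $\|e^{L_0/\ell}\Psi_{ij}v\|\le e^{C\ell}$, with $L_0$ acting on the middle leg.*

*Proof.* Remove the collar $\operatorname{Im}t<\pi/4$ of $\Gamma_{ij}$, whose width is at least $1/\ell$. Let $\Sigma'$ be the resulting surface and $\Phi'$ its amplitude. It suffices to show that $\|\Phi'v\|\le e^{C\ell}$. In the fundamental domain, the removed set lies within $O(\delta)$ of two boundary points. The necks survive, and the outputs still have disjoint collars of width $\eta\asymp1/\ell$.

If $i=0$ or $j=N$, then $\Sigma'$ is a marked annulus of defect $O(\delta)$. Since $\delta n^3\to0$, Corollary 3.3(c) and Lemma 3.1(b) finish the proof. Assume now that $0<i<j<N$.

*The vacuum.* Regard the cap of $\Gamma_{0i}$ as the input of a marked annulus $A$ with the other two outputs. This annulus contains the neck at $p_j$, and its input coordinate embeds the disk of radius $e^\eta$. Corollary 3.3(a) and Lemma 3.1(b) give
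$$\|\Phi'\Omega\|=\|\Phi_A\Omega\|\,\|X_A\|_2\le e^{C\ell}.$$

*General $v$.* We show that $\|\Phi'v\|\le9\|\Phi'\Omega\|$. Open $\Sigma'$ along the crosscut $\partial B_j$. This gives an annulus $A'$, marked at $z=0$, with defect $O(\delta)$ and a neck at $p_i$. Write $A'=\{e^{-m}\le|y|\le1\}$, with $\Gamma_{0i}$ the inner circle, and use flat coordinates on both outputs. By Lemma 3.1(a), the change of coordinate on $\Gamma_{0i}$ does not affect the ratio we want.

Since $A'$ contains the funnel of $\Gamma_{0i}$, we have $c/\ell\le m\le1$. Also, $A'$ contains the disk $|z|<1-C\delta$ and the sectors of half-angle $\delta/2$ around $\pm1$. So each boundary circle has harmonic measure at least $c\delta$ at $0$. By Harnack's inequality, collars of width $cm\delta$ miss $|z|\le1/2$. Corollary 3.3(b) and (c) now show that, for unit $u\in V_{\le n}$, the vector $X_{A'}u$ is tame and has norm in $[1/2,2]$.

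The two sides of the crosscut are arcs of $|y|=1$. The necks at $p_j$ and $\bar p_j$ separate them from the inner circle, so each is at extremal distance at least $\ell/3\pi$ from it. By Pfluger's estimate [21], each has length $O(e^{-\ell/3})$.

Gluing these arcs in the full disk $|y|\le1$ gives a marked annulus $A''$. It has negligible defect and contains the neck at $p_j$. By Fact 2, $\Phi'=\lambda(1\otimes X_{A''})X_{A'}$. By Corollary 3.3(d), $\|\Phi'u\|/|\lambda|\in[1/3,3]$ for all unit $u\in V_{\le n}$. ∎

Put $K=C_1\ell^2$, with $C_1$ a large constant. Lemma 4.3 gives, on the middle leg,
$$e^{L_0/2\ell}(1-P_K)\Psi_{ij}v\approx0.\tag{7}$$

### 4.4. Space-local observables

Fix $a\in\mathcal G$ of weight $\Delta$. Let $f$ be a real trigonometric polynomial of degree at most $n$, with $|\hat f_r|\le1$.

Let $I_k=\{\theta:\big||\theta|-k\delta\big|\le\delta/2\}$ for $0<k<N$. Extend $I_1$ and $I_{N-1}$ across $0$ and $\pi$, so that these sets partition the circle. Let $I_k^+$ be the $\delta/4$-neighbourhood of $I_k$. Convolve the indicator of $I_k$ with the periodic Gaussian of variance $\delta^2/\ell$, multiply by $f$, and call the result $f_k$. Then $\sum_kf_k=f$, and for $0\le y\le\delta/8$,
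$$|f_k(\theta+iy)|\le Cn\exp\Big(\frac{\ell}{2\delta^2}\big(y^2-\operatorname{dist}(\theta,I_k)^2\big)\Big).\tag{8}$$
This is at most $Cne^{\ell/128}$ everywhere. It is at most $Cne^{-\ell/50}$ outside $I_k^+$ and at its endpoints.

**Lemma 4.4.** *Let $\Psi=\Psi_{k-1,k+1}$. There is a hermitian operator $\Lambda_k$ on $V_{\le2K}$, of moderate norm, such that*
$$\Lambda_k\Psi v\approx\Psi\,a(f_k)v$$
*for unit $v\in V_{\le n}$. Here $\Lambda_k$ acts on the middle leg.*

*Proof.* Put $y_0=\delta/\ell^2$ and $z=e^{i(\theta+iy_0)}$. Then
$$a(f_k)v=\frac1{2\pi}\int f_k(\theta+iy_0)\,z^\Delta Y(a,z)v\,d\theta .$$
By (H1), $\|e^{y_0L_0/2}Y(a,z)v\|$ is moderate. By (3) and (8), the part of the integral outside $I_k^+$ is negligible after applying $\Psi$.

The region $\theta\in I_k^+$, $0\le y\le\delta/8$ lies in the funnel of the middle leg. Write $w=e^{i\vartheta}$ there. Then $|\vartheta'|\asymp1/(\delta\ell)$ and $-\log|w|\asymp y/(\delta\ell)$. By Fact 1,
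$$\Psi\,z^\Delta Y(a,z)v=(\vartheta')^\Delta w^\Delta Y(a,w)\,\Psi v.$$
For $a=\omega$ there is also a Schwarzian term. It is holomorphic, moderate, and real on the circle, so it contributes a real multiple of the identity up to negligible error. We include this constant in $\Lambda_k$.

At height $y_0$ we have $-\log|w|\asymp\ell^{-3}$, so $\|Y(a,w)e^{-L_0/2\ell}\|$ is moderate. By (7), we may replace $\Psi v$ by $P_K\Psi v$. Thus
$$\Psi\,a(f_k)v\approx\sum_{r\le K}g_r(y_0)\,a_rP_K\Psi v,\qquad g_r(y)=\frac1{2\pi}\int_{I_k^++iy}f_k\,(\vartheta')^\Delta w^{-r}\,d\theta .$$

We now shift the contour, using (8) on the vertical sides. For $|r|\le2K$, shifting to $y=0$ gives $g_r(y_0)\approx g_r(0)$. For $r<0$, shifting to $y=\delta/8$ gives
$$|g_r(y_0)|\le n^C\big(e^{\ell/128-c|r|/\ell}+e^{-\ell/50-c|r|/\ell^3}\big).$$
By (H1), the terms with $r<-K$ have negligible sum once $C_1$ is large. So we may take
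$$\Lambda_k=P_{2K}\sum_{|r|\le2K}g_r(0)\,a_rP_{2K}.$$
This operator is hermitian because $g_{-r}(0)=\overline{g_r(0)}$. ∎

### 4.5. Proof of Theorem 2.1

Let the site space be $\mathbb C^D=V_{\le K}$, so that $D\le e^{C\ell}=n^{CC_*}$. Put $W=P_K^{\otimes N}\tilde W$. By (5) and (7), $Wv\approx\tilde Wv$ for unit $v\in V_{\le n}$. With Lemma 4.2, this proves item 1.

Write $X=X_{k-1,k,k+1}P_{2K}$, and let $O_k=X\Lambda_kX^*$ act on sites $k$ and $k+1$. We have $X^*\tilde X\approx P_{2K}$. Lemma 4.4 and (6) give
$$O_k\tilde Wv\approx(J\otimes X\Lambda_k\otimes J')\Psi v\approx(J\otimes\tilde X\otimes J')\Psi\,a(f_k)v\approx\tilde Wa(f_k)v .$$
In the last step we truncated $a(f_k)v$ at energy $E_1$. This is allowed by (3) and the Gaussian decay of the Fourier coefficients of $f_k$.

Let $\hat a(f)$ be the sum of the $O_k$, each compressed by $P_K\otimes P_K$. Summing over $k$ and applying $P_K^{\otimes N}$ gives $\hat a(f)Wv\approx Wa(f)v$. Taking $f=\cos r\theta$ and $f=\sin r\theta$ defines $\hat a_r$, and proves items 2 and 3.

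Lemma 3.1(b) gives $\|e^{H/\ell}X_{0kN}\Omega\|\le e^{C\ell}$. By (4), when the input is $\Omega$ we may therefore insert $P_K$ on the last leg after every step. So $W\Omega$ is negligibly close to the result of applying the maps
$$(P_K\otimes P_K)X_{k-1,k,N}P_K$$
in succession. After a negligible rescaling these maps are contractions. Dilate each to an isometry using a flag qubit, and apply them in turn [22]. The final vector has norm $\approx1$, so the chance that any flag is raised is negligible. This proves item 4. A large $C_*$ makes all the errors at most $n^{-p}$.

It remains to compute the matrices when $V$ is effective. The vector $X_{01N}\Omega$ is an explicit Gibbs purification, and the $g_r(0)$ are integrals of explicit functions. Every other $X$ we need belongs to a hyperbolic pair of pants with flat cylinders attached.

The local coordinates of such a pair of pants are given in [18]. Each is a scale factor times an explicit power series built from hypergeometric functions. The scale factor is given by the argument of a product of Gamma values, up to an integer branch. It depends continuously on the three lengths. So, with a continuous branch of $\log\Gamma$, this integer is the same for all lengths and can be built into the algorithm. Our coordinates differ from those of [18] by explicit dilations and rotations.

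The required matrices are three-point coefficients up to level $2K$, composed with three operators $R(\phi)$. Each $R(\phi)$ is a diagonal matrix times the exponential of a nilpotent one. All numbers involved have size $2^{\mathrm{poly}(K)}$, by Lemma A.2, so $\mathrm{poly}(K)$ bits of precision suffice. The normalization $\|\Phi\Omega\|$ may be truncated at level $K$, by Lemma 3.1(b). The time for each matrix is $2^{O(\sqrt K)}=n^{O(1)}$. ∎

## 5. Simulation of CFTs

### 5.1. Membership in BQP

We prove the upper bounds in Theorem 2.2. Take $n$ to be a large constant times the input length, so that every partial product in every $H_j$ maps $V_{\le E}$ into $V_{\le n}$. Replace each mode by its chain version and symmetrize. This gives hermitian operators $\hat H_j$.

The cutoff is implemented by
$$F(x)=\frac1{n+1}\sum_{h=0}^{E}\sum_{r=0}^{n}\cos\frac{2\pi r(x-h)}{n+1}.$$
On $V_{\le n}$ we have $F(L_0)=P_E$. Put $\tilde H_j=F(\hat L_0)\hat H_jF(\hat L_0)$. Theorem 2.1 and Duhamel's formula give, in turn,
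$$\|(F(\hat L_0)W-WP_E)P_n\|\le n^{C-p},\qquad\|(e^{i\tilde H_j}W-We^{iP_EH_jP_E})P_E\|\le n^{C-p}.$$
Here $C$ depends on $d$ but not on $p$. For large $p$, the desired amplitude is therefore within $\epsilon/2$ of $\langle W\Omega,e^{i\tilde H_s}\cdots e^{i\tilde H_1}W\Omega\rangle$.

Each local term acts on $O(\log n)$ qubits and has polynomial norm. So it has a polynomial-size block encoding with polynomial normalization. This property is preserved by polynomial sums, products of bounded length, and Hamiltonian evolution for polynomial time [23]. Hence each $e^{i\tilde H_j}$ has a polynomial-size circuit. Prepare $W\Omega$ and apply the Hadamard test.

If $V$ is not effective, the matrices of Theorem 2.1 are supplied as advice, which depends only on $n$. ∎

*Remark.* The cutoff is harmless whenever the energy stays polynomial. Suppose that $\|H_j(1+L_0)^{-k}\|\le B$, and that the untruncated evolution satisfies $\|(1+L_0)^{k+1}\psi(t)\|\le B$. By Duhamel's formula, truncation changes the amplitude by at most $sB^2/E$.

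### 5.2. BQP-hardness

Take a circuit on $Q$ qubits with the universal gates $e^{itX_r}$, $e^{itZ_r}$ and $e^{itZ_rZ_{r'}}$, where $|t|\le\pi$. Estimating its amplitude from $|0\rangle$ to $|0\rangle$ is **BQP**-hard. Encode the qubits in occupation numbers $0$ and $1$ of oscillators $\alpha_r$, by
$$X_r=\alpha_r^*(1-\alpha_r^*\alpha_r)+\text{h.c.},\qquad Z_r=1-2\alpha_r^*\alpha_r .$$
The gate Hamiltonians $H(\alpha)$ have degree at most $4$ and preserve the qubit space.

For $M\ge Q$, put $m_r=M+r$ and
$$b_r=L_{m_r}\big/\sqrt{\mathbf c(m_r^3-m_r)/12}.$$
Give $\alpha_r^*$ energy $m_r$. We work in $V\otimes\mathrm{Fock}$ at total energy at most $E=2(Q+4)M$. By (1), the operators $b_r$ and $\alpha_r$ have norm $O(\sqrt Q)$ there. Moreover, $[b_r,b_{r'}]$ and $[b_r,b_{r'}^*]-\delta_{rr'}$ are $O(Q^2/M)$.

The operator $G=\sum_r(b_r^*\alpha_r-b_r\alpha_r^*)$ conserves total energy and satisfies
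$$[G,\alpha_r]=b_r,\qquad[G,b_r]=-\alpha_r+O(Q^4/M).$$
So the unitary $T=e^{\pi G/2}$ fixes $\Omega\otimes|0\rangle$, and $T\alpha_rT^*=b_r+O(Q^4/M)$. For a unit vector $\psi$ in the qubit space, the cutoff has no effect, and
$$P_EH(b)P_E\,T(\Omega\otimes\psi)=T(\Omega\otimes H(\alpha)\psi)+O(\mathrm{poly}(Q)/M).$$
Take $M$ polynomially large. By Duhamel's formula, the Hamiltonians $H(b)$ reproduce the amplitude of the circuit. This completes the proof of Theorem 2.2. ∎

### 5.3. Unitary evolution by the stress tensor

We prove Theorem 2.3.

*Reduction to a determinant.* The central charge is rational [11], say $\mathbf c=c_1/c_2$. The vacua of $V^{\otimes c_2}$ and of $c_1$ complex free fermions generate the same Virasoro module. So our quantity equals $A^{\mathbf c}$, where $A$ is its value for one complex fermion.

Let $\gamma$ be the diffeomorphism implemented by the product. Let $\Pi$ be the Hardy projection on antiperiodic half-densities. For a diffeomorphism $\psi$, let $\psi^*\Pi$ be the conjugate of $\Pi$ by $h\mapsto\sqrt{\psi'}\,h\circ\psi$. The overlap of two Fock vacua is the product of the cosines of their principal angles [20]. Therefore
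$$A^2=\det(1+\Pi-\gamma^*\Pi).$$

*A better coordinate.* Subdividing the flows, write $\gamma=g_k\circ\dots\circ g_1$, with all maps lifted to $\mathbb R$. We can arrange that each $g_i$ is holomorphic on $|\operatorname{Im}x|\le\sigma_0$ with $|g_i'-1|\le1/2$, where $k$ and $1/\sigma_0$ are polynomial. Put
$$\chi_j=g_j\circ\dots\circ g_1,\qquad\phi=\frac1{k+1}\sum_{j=0}^k\chi_j,\qquad\psi_j=\chi_j\circ\phi^{-1},$$
with $\chi_0=\mathrm{id}$. These functions solve the holomorphic system
$$\psi_j'=\frac{(k+1)D_j}{\sum_iD_i},\qquad D_j=\prod_{i\le j}g_i'(\psi_{i-1}).$$

While all $|\operatorname{Im}\psi_i|\le c\sigma_0/k$, we have $|\arg D_j|\le\pi/8$, and hence $|\psi_j'|\le2(k+1)$. So the solution continues to a strip of half-width $\sigma\asymp\sigma_0/k^2$. On this strip, $|\arg\psi_j'|\le\pi/4$ and $|\psi_j'|\ge3^{-k}$. It follows that $|\psi_j(x)-\psi_j(y)|\ge3^{-k}|x-y|/2$.

*Computation.* The operator $\Pi-\gamma^*\Pi$ is unitarily equivalent to $T=\psi_0^*\Pi-\psi_k^*\Pi$. The kernel of $T$ is
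$$\frac1{4\pi i}\left[\frac{\sqrt{\psi_0'(x)\psi_0'(y)}}{\sin\frac{\psi_0(y)-\psi_0(x)}2}-\frac{\sqrt{\psi_k'(x)\psi_k'(y)}}{\sin\frac{\psi_k(y)-\psi_k(x)}2}\right].$$
The poles cancel, so the kernel is holomorphic on the product of the strips. By the maximum principle, it is at most $C^k/\sigma$ on the strips of half the width. Its Fourier entries are therefore at most $C^k\sigma^{-1}e^{-\sigma(|r|+|r'|)/2}$.

A matrix of polynomial size thus approximates $T$ in trace norm to polynomially many bits. Since $\|T\|\le1$, the trace norm of $T$ is polynomial. So the determinant of that matrix approximates $A^2$ to polynomially many bits.

The entries are computed by the trapezoidal rule on two staggered grids, which converges exponentially. At the real nodes, we evaluate the flows by Taylor series and invert $\phi$ by bisection. The derivatives of the $\chi_j$ and of $\phi$ lie between $2^{-k}$ and $2^k$, so polynomially many bits suffice throughout. Finally, raise $A^2$ to the power $\mathbf c/2$. ∎

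## 6. Conjectures and future directions

Our results concern the vacuum sector of a chiral theory. We have not treated fields that change the sector.

**Conjecture 6.1.** *Theorem 2.1 extends to all irreducible modules and their intertwining operators, and hence to full rational CFTs.*

The exponents in our algorithm depend on $V$ and are far from practical. The site dimension grows with $n$, and we do not show that the image of $W$ is the low-energy space of $\hat L_0$. In particular, we make no claim about the Temperley–Lieb chains of [1].

The Hamiltonians in Section 5.2 are products of modes, and so are not local in space. Theorem 2.3 shows that the stress tensor alone gives an easy vacuum amplitude. It would be interesting to know which smeared local fields already make the problem **BQP**-hard.

## Appendix: Proof of Theorem 3.2

### 1. Growth of vertex operators

We need energy bounds that are uniform in the field.

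**Lemma A.1.** *There is a finite set $\mathcal B$ of homogeneous vectors such that every $v\in V_h$, $h\ge1$, can be written as*
$$v=\sum_{b\in\mathcal B}\sum_{r=1}^hb_{-r}v_{b,r},\qquad v_{b,r}\in V_{h-r},\quad\|v_{b,r}\|\le(2h)^C\|v\|.$$

*Proof.* Zhu's algebra is finite-dimensional. So for some nonzero polynomial $\wp$, the $*$-polynomial $\wp(\omega)$ is a finite sum of elements $a\circ b$. The Borcherds identity gives
$$(a*b)_0=a_0b_0+\sum_{r\ge1}(a_{-r}b_r+b_{-r}a_r),\qquad(a\circ b)_0=\sum_{r\ge1}r\,(a_{-r}b_r-b_{-r}a_r).$$
Hence $\wp(L_0)=\sum_{b\in\mathcal B}\sum_{r\ge1}b_{-r}Q_{b,r}$ for a finite set $\mathcal B$. Each $Q_{b,r}$ is a polynomial of bounded degree in modes, and has norm at most $(2h)^C$ on $V_h$ by (H1). Divide by $\wp(h)$. For the finitely many $h$ with $\wp(h)=0$, add a basis of $V_h$ to $\mathcal B$. ∎

**Lemma A.2.** *Let $v\in V_{\le h}$ be a unit vector, $h\ge1$ and $0<\eta\le1$. Put $\mathcal N(v,\eta)=\|e^{-\eta L_0}Y(v,1)e^{-\eta L_0}\|$. Then $\mathcal N(v,\eta)\le(2h/\eta)^{Ch}$ on $V$, and $\mathcal N(v,\eta)\le e^{Ch^2/\eta}$ on each $M_j$.*

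*Proof.* For $b\in\mathcal B$, (H1) gives $\mathcal N(b,\sigma)\le(2/\sigma)^C$ on $V$. On $M_j$, the squared Hilbert–Schmidt norm of the same operator is a torus two-point function of fixed fields. Fact 3 then gives $\mathcal N(b,\sigma)\le e^{C/\sigma}$.

Take $\sigma=\eta/4h$ and $\eta/2\le\eta'\le\eta$. If $b$ has weight $\Delta$, then $Y(b_{-r}v',1)$ is the difference of the integrals of
$$(x-1)^{\Delta-1-r}\,Y(b,x)Y(v',1)\,\frac{dx}{2\pi i},$$
radially ordered, over the circles $|x|=e^{\pm(\eta'-\sigma)}$. Therefore
$$\mathcal N(b_{-r}v',\eta')\le(C/\eta)^r\,\mathcal N(b,\sigma)\,\mathcal N(v',\eta'-2\sigma).$$
Iterate this with Lemma A.1. There are at most $h$ steps, and the indices $r$ sum to at most $h$. ∎

Let $\xi\ne\xi'$ lie on the unit circle. Insert unit vectors $v,v'\in V_{\le h}$ at these points, with coordinates $(z-\xi)/(z-\xi')$ and its reciprocal, up to phases. We claim that the matrix element between unit vectors of energy at most $h'$ is bounded by
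$$(2h/\eta)^{Ch}e^{C\eta h'}\ \text{ in }V,\qquad e^{Ch^2+Ch'}\ \text{ in }M_j,\tag{9}$$
uniformly in $\xi$ and $\xi'$.

Indeed, up to phases each change of coordinate is $(\xi-\xi')^{L_0}e^{L_1}$, and $\|e^{L_1}P_h\|\le e^{Ch}$. For homogeneous components $v_1,v_2$ of weights $k_1,k_2$, locality shows that
$$(z-\xi')^{k_1+k_2}\langle\,\cdot\,,Y(v_1,z)Y(v_2,\xi')\,\cdot\,\rangle$$
is a Laurent polynomial in $z$. Lemma A.2 bounds it on $|z|=e^{\pm2\eta}$, and the maximum principle bounds it at $z=\xi$.

### 2. The approximate isometry

In the rest of the appendix, $\ell=\ell(A)$. Present $A$ as the upper half-plane modulo $x\mapsto e^\ell x$, with the input at a point $x_0$ of modulus one. Then $z=(x-x_0)/(x-\bar x_0)$ up to a phase. The flat coordinate is $y=x^{2\pi i/\ell}$, and $A=\{e^{-m}\le|y|\le1\}$ with $m=2\pi^2/\ell$.

By Lemma 3.1(a), we may use flat outputs. Then $\Phi u$ is the Hilbert–Schmidt operator $Y(\tilde u,y_0)e^{-mL_0}$, where $\tilde u$ is $u$ after the change of coordinate.

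Fix a unit vector $u\in V_{\le E}$, with $E\ge2$. Let $G_i\ge0$ be $e^{\mathbf cm/12}$ times the squared Hilbert–Schmidt norm of this operator on $M_i$. It is a two-point function on the double of $A$, which is $\mathbb C^\times/q^{\mathbb Z}$ with $q=e^{-\ell}$. By Fact 3,
$$G_i=\sum_jS_{ij}\,q^{h_j-\mathbf c/24}F_j(q),\qquad F_j(q)=\sum_{r\ge0}F_{j,r}q^r.\tag{10}$$
Here $F_{j,r}$ is the trace, over level $r$ of $M_j$, of the insertion of $u$ at $x_0$ and its mirror image at $\bar x_0$. These coefficients do not depend on $\ell$, and (10) holds for every $\ell>0$.

*The vacuum term.* We have $F_{0,0}=\|u\|^2=1$. Estimate (9) with $\eta=1$ gives
$$|F_{0,r}|\le E^{CE}C^r,\qquad|F_{j,r}|\le e^{CE^2}C^r.\tag{11}$$

Each diagonal entry in the trace $F_{0,r}$ is a four-point function of $V$ on the sphere. In the coordinate $z$, it is the expectation in $u$ of two vectors of weight $r$ inserted on the unit circle. So (9) with $\eta=1/E$ also gives $|F_{0,r}|\le(2rE)^{Cr}$.

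Use this last bound for $r\le E$, and (11) for $r>E$. We get $|F_{0,r}|\le E^{Cr}$ for all $r$. Hence, for $q\le q_1=E^{-C_2}$ with $C_2$ large,
$$|F_0(q)-1|\le E^Cq\le1.$$

*The other terms.* Invert (10). Since $G_i\ge0$ and $(S^{-1})_{0i}>0$, we obtain
$$|q^{h_j}F_j(q)|\le CF_0(q)\le2C\qquad(0<q\le q_1).$$

By (11), $F_j$ is within $1$ of a polynomial of degree $d=CE^2$ on $[0,q_1]$. The last inequality bounds this polynomial by $E^C$ on $[q_1/d^2,q_1]$. By Chebyshev's extremal property, extending the interval to $[0,q_1]$ costs only a constant factor. So $|F_j(q)|\le E^C$ for $q\le q_1$.

Put $\mu=\min(1,h_1,h_2,\dots)>0$. We have shown that
$$q^{\mathbf c/24}G_0=S_{00}+O(E^Cq^\mu).$$
Divide by the same formula for $u=\Omega$ and take $\kappa$ small. This proves (i).

### 3. The bound at all energies

It suffices to treat $\eta=e^{-\kappa\ell}$. By (i), we only need to bound $\iota_Ae^{-\eta L_0}u$ for unit $u\in V_h$ with $h>\eta^{-3}$. We pinch the annulus until it is long enough for (i) to apply at energy $h$.

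By symmetry, assume that $\arg y_0=\pi$ and $|y_0|\ge e^{-m/2}$. The disk $|z|<e^{-\eta/2}$ has hyperbolic radius at most $\kappa\ell+C$. For small $\kappa$ it therefore embeds in
$$\{|\arg y-\pi|<\pi/2,\ |y|>e^{-m+c\eta m}\}.$$
Put $\sigma=\min(c\eta m/2,\ c'/\log h)$, with $c'$ to be chosen, and let
$$U=\{|y|<e^{-m+2\sigma}\}\cup\{|y|<e^{-\sigma},\ |\arg y|<\pi/4\}.$$
This domain misses the input disk above. Let $g:\mathbb D\to U$ be the Riemann map fixing $0$.

Replace the inner cap $|y|<e^{-m}$ by $g(e^{-\sigma}\mathbb D)$, parametrized through $g$. This gives a marked annulus $\tilde A$ whose outputs have disjoint collars of width $\sigma$.

By the Schwarz lemma, the new cap contains $|y|<e^{-m+\sigma}$. So $\Phi_A$ is obtained from $\Phi_{\tilde A}$ by applying the transpose of some $R(\psi)e^{-\sigma L_0}$ to the inner leg. Lemma 3.1(b) gives
$$\|\Phi_Au\|\le e^{C/\sigma}\|\Phi_{\tilde A}u\|,\qquad\|\Phi_{\tilde A}\Omega\|\le e^{C/\sigma}.$$

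The domain $e^\sigma U$ contains the fixed domain $\{|y|<e^{-1}\}\cup\{|y|<1,\ |\arg y|<\pi/4\}$. The Green function of this fixed domain, with pole at $0$, is at least $c(1-|y|)$ for $|\arg y|\le\pi/8$. Hence the new cap contains $\{|y|<e^{-C\sigma},\ |\arg y|\le\pi/8\}$. It follows that $\ell(\tilde A)\ge c/\sigma$. For small $c'$, part (i) therefore applies to $\tilde A$ at energy $h$.

Finally, $\phi_{\tilde A}(e^{-\eta/2}z)$ maps $\mathbb D$ univalently into itself. So Lemma 3.1(b) gives $\|R(\phi_{\tilde A})e^{-\eta L_0}u\|\le e^{C/\eta-\eta h/4}$. Combining these estimates with (2), we get
$$\|\iota_Ae^{-\eta L_0}u\|\le\exp\big(C\ell/\eta+C\log h-\eta h/4\big)\le e^{-\eta h/8}.$$
The last step uses $\eta h\ge\max(\eta^{-2},h^{2/3})$. For large $\ell$, the sum over $h>\eta^{-3}$ is less than $1/2$. Together with (i), this proves (ii). ∎
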